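\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Polar quotients and gradient exponents via the nearest root]{Polar quotients and \L ojasiewicz gradient exponents of plane curve singularities: A short proof via the nearest root}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Plane curve singularity, polar quotient, \L ojasiewicz exponent, logarithmic derivative, topological invariant}
\subjclass{32S05, 14H20}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Nguyen, Ph\d{a}m and Ho\`ang that the polar quotients and the \L ojasiewicz gradient exponent of a complex plane curve singularity, reduced or not, are topological invariants. One elementary estimate on the logarithmic derivative restricts the possible polar quotients and also yields the gradient inequality with its best exponent. No Newton polygon, tree model or curve selection is needed. The formula for real germs and the degree bound for polynomials are recovered as well.
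\end{abstract}

\maketitle

\section{Introduction}

Let $f\colon(\mathbb{C}^2,0)\to(\mathbb{C},0)$ be a nonzero analytic germ of order $m$, possibly with multiple factors. We choose linear coordinates in which $f$ is {\em mini-regular in $x$}, that is, $\ord f(x,0)=m$. Write $\Gamma(f)$ for the set of Newton--Puiseux roots $x=\gamma(y)$ of $f_x=\partial f/\partial x$ on which $f$ does not vanish identically. The set of {\em polar quotients} is
$$\mathcal{Q}(f):=\{\ord f(\gamma(y),y)\mid\gamma\in\Gamma(f)\}.$$
The {\em \L ojasiewicz gradient exponent} $\mathscr{L}(f)$ is the least $\ell\ge0$ such that $\|\nabla f\|\ge c|f|^\ell$ near the origin for some $c>0$. A quantity is a {\em topological invariant} if it is the same for $f$ and $g$ whenever $f=g\circ h$ for a germ of homeomorphism $h$ of $(\mathbb{C}^2,0)$.

For reduced $f$, the invariance of $\mathcal{Q}(f)$ and its relation to $\mathscr{L}(f)$ go back to Teissier \cite{Teissier}; see also \cite{KL,Merle,GP} and the survey \cite{GLP}. Lenarcik \cite{Lenarcik} computed the polar quotients of non-reduced curves by the Newton algorithm. Nguyen, Ph\d{a}m and Ho\`ang \cite{NPH} proved that, for every $f$,
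$$\mathscr{L}(f)=1-\frac{1}{\max(\mathcal{Q}(f)\cup\{m\})},$$
and that $\mathcal{Q}(f)$ and $\mathscr{L}(f)$ are topological invariants. They reduce to arcs by curve selection, and then move arcs onto the polar curve by the sliding process of Kuo and Parusi\'nski \cite{KP}, keeping track of relative Newton polygons. For the invariance they use a root-by-root correspondence extracted from the proof in \cite{Parusinski}. Migus, P\u{a}unescu and Tib\u{a}r \cite{MPT} later obtained a refinement of the invariance of $\mathcal{Q}(f)$ by quoting the Kuo--Lu lemma \cite[Lemma~3.3]{KL} and the invariance of the tree model. They take the formula for $\mathscr{L}(f)$ as known.

The purpose of this paper is to give a simpler proof of these results. In Section~\ref{Section3} we express $\mathcal{Q}(f)$ through the roots of $f$ (Theorem~\ref{Quotients}) and prove its invariance (Theorem~\ref{Invariance}). In Section~\ref{Section4} we obtain the formula for $\mathscr{L}(f)$ and its invariance (Theorem~\ref{Complex} and Corollary~\ref{LInvariance}). The gradient inequality is not assumed: it is proved point by point, with the best exponent. As supplements, we derive the real version of the formula and the degree bound of \cite{NPH} (Theorem~\ref{Real} and Corollary~\ref{Degree}).

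The main proof quotes two textbook results, on which \cite{NPH} and \cite{MPT} also depend. One is the Newton--Puiseux theorem. The other, used only for Theorem~\ref{Invariance}, is the theorem of Burau and Zariski on {\em reduced} curves. Some input of this kind is to be expected, because the order and the polar quotients of a branch determine its Puiseux characteristic \cite{Merle}. The construction of polar branches and the count of contact orders in Section~\ref{Section3} are classical arguments, which we give in full.

The simplification comes from Lemma~\ref{Key}, proved in Section~\ref{Section2}. Given a point, we differentiate $\log f$ across and along the root of $f$ nearest to it. With this choice of root, the main terms of the derivative along the root all lie in one half-plane, so cancellation can be controlled by taking real parts.

\section{The logarithmic derivative relative to the nearest root}\label{Section2}

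The Newton--Puiseux theorem (see \cite{BK,Wall}) says that an analytic germ $f$ with $0<\ord f(x,0)=m<\infty$ factors as
\begin{equation}\label{Factor}
f(x,y)=u(x,y)\prod_{k=1}^r(x-\xi_k(y))^{m_k},\qquad m_1+\cdots+m_r=m,
\end{equation}
where $u$ is a unit and the $\xi_k\in\mathbb{C}\{y^{1/N}\}$ are distinct and vanish at $0$. Since our $f$ is mini-regular, $\ord\xi_k\ge1$. Indeed, otherwise $x^m$ would be the only monomial of $f$ contributing to the lowest term of $f(\xi_k(y),y)$. In particular, the derivatives $\xi_k'$ are bounded. Put
$$c_{ik}:=\ord(\xi_i-\xi_k)\in[1,\infty],\qquad H_i(s):=\sum_{k=1}^r m_k\min\{s,c_{ik}\},$$
and
$$q_{ij}:=H_i(c_{ij})\ge m\qquad\text{for } i\ne j.$$

To evaluate Puiseux series at $y\ne0$ we fix a value of $y^{1/N}$; all estimates are uniform in this choice. We write $a\lesssim b$ if $a\le Cb$ with $C$ independent of the point, and $a\simeq b$ if $a\lesssim b\lesssim a$. Let
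$$\delta=\delta(x,y):=\min_k|x-\xi_k(y)|.$$
It is clear from \eqref{Factor} that
\begin{equation}\label{Delta}
\delta\lesssim|f|^{1/m}.
\end{equation}

\begin{lemma}\label{Key}
At all points $(x,y)$ close enough to the origin where $yf\ne0$ and $\delta|f_x|\le\frac12|f|$, we have:
\begin{itemize}
\item[(i)] $|f|\simeq|y|^{q_{ij}}$ for some $i\ne j$, which may depend on the point;
\item[(ii)] $|f|\lesssim|y|\,\|\nabla f\|$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose $i$ with $|x-\xi_i|=\delta$ and set
$$w_k:=\frac{x-\xi_i}{x-\xi_k},\qquad\text{so that}\qquad 1-w_k=\frac{\xi_i-\xi_k}{x-\xi_k},\quad |w_k|\le1,\quad w_i=1.$$
For $k\ne i$ we have $y(\xi_i'-\xi_k')=(c_{ik}+o(1))(\xi_i-\xi_k)$. Hence logarithmic differentiation of \eqref{Factor} gives
\begin{align*}
S&:=(x-\xi_i)\frac{f_x}{f}=\sum_k m_kw_k+o(1),\\
T&:=y\,\frac{f_y+\xi_i'f_x}{f}=\sum_{k\ne i}m_kc_{ik}(1-w_k)+o(1).
\end{align*}
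The terms $o(1)$ include the contribution of $u$ and tend to $0$ uniformly as $(x,y)\to0$. By hypothesis, $|S|\le\frac12$.

(i) If every $w_k$ were within $\frac1{3m}$ of $0$ or of $1$, then, as $w_i=1$, the sum $\sum m_kw_k$ would be within $\frac13$ of a positive integer. Near the origin this contradicts $|S|\le\frac12$. So for some $j\ne i$ both $|w_j|$ and $|1-w_j|$ lie in $[\frac1{3m},2]$. Taking their ratio, we get $\delta\simeq|\xi_i-\xi_j|\simeq|y|^{c_{ij}}$. For every $k$ we have $1\le|w_k|+|1-w_k|\le3$, and therefore
$$|x-\xi_k|\simeq\delta+|\xi_i-\xi_k|\simeq|y|^{\min\{c_{ij},c_{ik}\}}.$$
Substituting in \eqref{Factor} gives (i).

(ii) Since $c_{ik}\ge1$ and $\re(1-w_k)\ge0$,
$$\re(S+T)\ge\sum_k m_k\re w_k+\sum_k m_k\re(1-w_k)+o(1)=m+o(1).$$
Thus $|T|\ge\frac13$ near the origin. As $\xi_i'$ is bounded, (ii) follows.
\end{proof}

\begin{remark}
Part (ii) is a form of the Bochnak--\L ojasiewicz inequality $|f(z)|\lesssim\|z\|\,\|\nabla f(z)\|$ \cite{BL}, which is usually proved by curve selection. The link between the order of $|f|$ relative to $\|z\|$ and the gradient exponent is familiar; see \cite{Gwozdziewicz} and \cite[Section~4]{KMP}.
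\end{remark}

\section{Polar quotients}\label{Section3}

We begin with the formula for the polar quotients.

\begin{theorem}\label{Quotients}
We have $\mathcal{Q}(f)=\{q_{ij}\mid i\ne j\}$. In particular, $\Gamma(f)$ is empty if and only if $r=1$.
\end{theorem}

This is \cite[Theorem~3.1]{NPH}. There $q_{ij}$ appears as the order of $f$ along the series $\xi_{i,j}$ which agrees with $\xi_i$ below the exponent $c_{ij}$ and has a generic coefficient at that exponent. The two descriptions agree, since $\ord(\xi_{i,j}-\xi_k)=\min\{c_{ij},c_{ik}\}$.

\begin{proof}
Let $\gamma\in\Gamma(f)$. Lemma~\ref{Key}(i) applies at $(\gamma(y),y)$ for all small $y\ne0$. Some pair $(i,j)$ occurs along a sequence $y\to0$, and so $\ord f(\gamma(y),y)=q_{ij}$.

For the converse we use the rescaling that underlies the Kuo--Lu lemma \cite{KL}. Fix $i\ne j$, and put $\rho:=c_{ij}$ and $y=t^N$. The function
$$F(z,t):=\frac{f(\xi_i+zy^\rho,y)}{y^{q_{ij}}}=u(\xi_i+zy^\rho,y)\prod_k\left(\frac{zy^\rho+\xi_i-\xi_k}{y^{\min\{\rho,c_{ik}\}}}\right)^{m_k}$$
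is holomorphic near $\mathbb{C}\times\{0\}$, and $P(z):=F(z,0)$ is a nonzero polynomial. The factor $k=i$ gives $P$ the root $0$, and the factor $k=j$ gives it a nonzero root. Hence the roots of $P$ account for at most $\deg P-2$ of the $\deg P-1$ zeros of $P'$, and there is $a\in\mathbb{C}$ with $P'(a)=0\ne P(a)$. The Newton--Puiseux theorem, applied to $F_z$ at $(a,0)$, provides a Puiseux series $z(t)$ with $z(0)=a$ and $F_z(z(t),t)=0$. Then $\gamma(y):=\xi_i(y)+z(y^{1/N})y^\rho$ is a root of $f_x$, and $f(\gamma(y),y)=(P(a)+o(1))y^{q_{ij}}$.
\end{proof}

Let $B$ be a branch of $f^{-1}(0)$, let $n_B$ be its multiplicity at the origin, and let $\mu_B$ be the exponent of its irreducible equation in $f$. As $B$ is not tangent to the $x$-axis, it has $n_B$ roots. They are obtained from any one of them, $\eta=\sum a_l y^{l/n_B}$, by the substitutions $y^{1/n_B}\mapsto\omega y^{1/n_B}$ with $\omega^{n_B}=1$. The {\em Puiseux characteristic} $(n_B;\beta_1,\ldots,\beta_p)$ is defined by
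$$e_0:=n_B,\qquad \beta_\nu:=\min\{l\mid a_l\ne0,\ e_{\nu-1}\nmid l\},\qquad e_\nu:=\gcd(e_{\nu-1},\beta_\nu),$$
ending with $e_p=1$. We denote intersection multiplicity by $A\cdot B$, with $B\cdot B=\infty$. The following theorem is due to Burau and Zariski \cite{Burau,Zariski}; see \cite[Section~8.4]{BK}.

\begin{theorem}\label{BZ}
If a germ of homeomorphism of $(\mathbb{C}^2,0)$ maps one reduced curve germ onto another, then there is a bijection between their branches which preserves Puiseux characteristics and pairwise intersection multiplicities.
\end{theorem}

\begin{theorem}\label{Invariance}
For complex analytic germs $f$ in two variables, reduced or not, the set $\mathcal{Q}(f)$ and the order $m$ are topological invariants.
\end{theorem}

\begin{proof}
Let $f=g\circ h$. The branches of a curve germ are the closures of the local connected components of the punctured curve. So $B\mapsto h(B)$ is a bijection from the branches of $f$ to those of $g$. By Theorem~\ref{BZ}, applied to the curves $B$ and $A\cup B$, it preserves Puiseux characteristics and intersection multiplicities. It also preserves $\mu_B$. Indeed, near a point of $B\setminus\{0\}$ the function $f$ is the $\mu_B$-th power of a local coordinate. Hence, for every small neighbourhood $U$ of that point, $\mu_B\mathbb{Z}$ is the set of winding numbers of $f$ along loops in $U\setminus f^{-1}(0)$. In particular, $m=\sum_B\mu_Bn_B$ is preserved.

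By Theorem~\ref{Quotients}, $\mathcal{Q}(f)$ is the set of values of the piecewise linear functions $H_i$ at their corners. It remains to express $H_i$ through the preserved data, which is a classical computation (compare \cite{GP} and \cite[Chapter~4]{Wall}). Below, $\eta'$ runs over the roots of $B$. The conjugate of a root $\eta$ by $\omega$ first differs from $\eta$ at the exponent $\beta_\nu/n_B$ exactly when $\omega^{e_{\nu-1}}=1\ne\omega^{e_\nu}$. Thus
$$\Phi_B(s):=\sum_{\eta'}\min\{s,\ord(\eta-\eta')\}=s+\sum_{\nu=1}^p(e_{\nu-1}-e_\nu)\min\{s,\beta_\nu/n_B\}$$
is an increasing function determined by the characteristic of $B$.

Let $\xi_i$ belong to the branch $A$, and choose the root $\eta$ of $B$ that maximizes $\kappa:=\ord(\xi_i-\eta)\le\infty$. Then $\ord(\xi_i-\eta')=\min\{\kappa,\ord(\eta-\eta')\}$ for all $\eta'$. Consequently,
$$\frac{A\cdot B}{n_A}=\sum_{\eta'}\ord(\xi_i-\eta')=\Phi_B(\kappa),\qquad
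\sum_{\eta'}\min\{s,\ord(\xi_i-\eta')\}=\Phi_B(\min\{s,\kappa\}).$$
Since $\Phi_B$ is increasing, summation over $B$ gives the required expression
\[H_i(s)=\sum_B\mu_B\min\Big\{\Phi_B(s),\frac{A\cdot B}{n_A}\Big\}.\qedhere\]
\end{proof}

\section{\L ojasiewicz exponents}\label{Section4}

For an arc $\phi$ through the origin on which $f\not\equiv0$, let $\ell(\phi)$ be the exponent with $\|\nabla f\|\simeq|f|^{\ell(\phi)}$ along $\phi$. No smaller exponent can satisfy the gradient inequality. By mini-regularity, the $x$-axis has $\ell=1-1/m$.

\subsection{The gradient exponent of complex germs}

\begin{theorem}\label{Complex}
Let $q:=\max(\mathcal{Q}(f)\cup\{m\})$. Then $\mathscr{L}(f)=1-1/q$. This number equals $\max\{\ell(\gamma)\mid\gamma\in\Gamma(f)\}$ if $\Gamma(f)\ne\emptyset$, and $1-1/m$ otherwise.
\end{theorem}

\begin{proof}
Consider a point near the origin with $yf\ne0$. If $\delta|f_x|>\frac12|f|$, then \eqref{Delta} gives
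$$|f_x|\gtrsim|f|^{1-1/m}\ge|f|^{1-1/q}.$$
Otherwise Lemma~\ref{Key} applies. Since $q_{ij}\le q$ by Theorem~\ref{Quotients}, part (i) gives $|y|\lesssim|f|^{1/q}$, and then part (ii) gives
$$\|\nabla f\|\gtrsim|f|/|y|\gtrsim|f|^{1-1/q}.$$
By continuity, $\|\nabla f\|\gtrsim|f|^{1-1/q}$ on a full neighbourhood of the origin.

Along $\gamma\in\Gamma(f)$ we have $\nabla f=\big(0,\frac{d}{dy}f(\gamma(y),y)\big)$, so $\ell(\gamma)=1-1/\ord f(\gamma(y),y)$. All polar quotients are at least $m$. Hence the exponent $1-1/q$ is attained on some $\gamma\in\Gamma(f)$ if $\Gamma(f)\ne\emptyset$, and on the $x$-axis otherwise.
\end{proof}

\begin{corollary}\label{LInvariance}
For complex analytic germs $f$ in two variables, reduced or not, $\mathscr{L}(f)$ is a topological invariant.
\end{corollary}

\begin{proof}
Combine Theorems~\ref{Invariance} and~\ref{Complex}.
\end{proof}

\begin{example}
Let $f=x^a(x^2-y^3)^b$ with $a,b\ge1$. Any two of the roots $0,\pm y^{3/2}$ have contact order $3/2$. Hence $\mathcal{Q}(f)=\{\frac32(a+2b)\}$ and $\mathscr{L}(f)=1-\frac{2}{3(a+2b)}$.
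\end{example}

The proof of the main theorem is now complete. The remaining subsections treat its two supplements.

\subsection{The gradient exponent of real germs}

Let $f$ be real analytic and mini-regular in $x$ of order $m$. Here $\mathscr{L}(f)$ refers to a neighbourhood of the origin in $\mathbb{R}^2$. Following \cite{NPH}, attach to each complex root $\gamma$ of $f_x$ a real arc $x=\gamma_{\mathbb{R}}(y)$, $y\ge0$. If all coefficients of $\gamma$ are real, then $\gamma_{\mathbb{R}}:=\gamma$. If not, cut $\gamma$ off after its first non-real term and give that term a generic real coefficient. (Any real coefficient works in the proof below.) Let $\mathscr{L}_+(f)$ be the maximum of $1-1/m$ and the numbers $\ell(\gamma_{\mathbb{R}})$, over those $\gamma_{\mathbb{R}}$ which are not roots of $f$. Let $\mathscr{L}_-(f)$ be the same quantity for $f(x,-y)$.

\begin{theorem}\label{Real}
We have $\mathscr{L}(f)=\max\{\mathscr{L}_+(f),\mathscr{L}_-(f)\}$.
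\end{theorem}

\begin{proof}
The right-hand side $\theta$ is attained on a real arc, so it suffices to prove the gradient inequality with exponent $\theta$. If it fails, then $m\ge2$ and $\|\nabla f\|=o(|f|^\theta)$ along a sequence of real points $(x,y)\to0$. By continuity and symmetry, we may assume that $f\ne0$ and $y>0$ at these points, and we take all powers of $y$ positive. Since $\theta\ge1-1/m$, \eqref{Delta} gives $\delta|f_x|=o(|f|)$. In particular, Lemma~\ref{Key} applies.

The germ $f_x$ is mini-regular, so $f_x=v\prod_{l=1}^{m-1}(x-\gamma_l(y))$ with $v$ a unit and $\ord\gamma_l\ge1$. On a subsequence, the same root $\gamma$ of $f_x$ is nearest to $x$. Put $\varepsilon:=|x-\gamma(y)|$. If $\varepsilon>0$, then $|x'-\gamma_l|\le(1+\delta/\varepsilon)|x-\gamma_l|$ for all complex $x'$ with $|x'-x|\le\delta$. Integrating $f_x$ along the segment from the nearest root of $f$ to $x$, we obtain
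$$|f|\lesssim(1+\delta/\varepsilon)^{m-1}\,\delta|f_x|.$$
It follows that $\varepsilon=o(\delta)$.

Let $\tilde x:=\gamma_{\mathbb{R}}(y)$. As $x$ is real, $|\tilde x-\gamma(y)|\lesssim|\im\gamma(y)|\le\varepsilon$, and so $|\tilde x-x|\lesssim\varepsilon=o(\delta)$. Comparing factor by factor, we find
$$|f(\tilde x,y)|\simeq|f(x,y)|\qquad\text{and}\qquad|f_x(\tilde x,y)|\lesssim|f_x(x,y)|.$$
In particular, $\gamma_{\mathbb{R}}$ is not a root of $f$. Along $\gamma_{\mathbb{R}}$ we have $f_y=\frac{d}{dy}f(\gamma_{\mathbb{R}}(y),y)-\gamma_{\mathbb{R}}'f_x$, with $\gamma_{\mathbb{R}}'$ bounded. Together with Lemma~\ref{Key}(ii), this yields
$$\|\nabla f(\tilde x,y)\|\lesssim|f_x(\tilde x,y)|+\frac{|f(\tilde x,y)|}{y}\lesssim\|\nabla f(x,y)\|=o\big(|f(\tilde x,y)|^\theta\big).$$
Thus $\ell(\gamma_{\mathbb{R}})>\theta$, a contradiction.
\end{proof}

\subsection{An effective estimate}

For completeness we include the degree bound. Its deduction from Theorem~\ref{Complex} is the one given in \cite{NPH}.

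\begin{corollary}\label{Degree}
If $f$ is a real or complex polynomial of degree $d\ge1$ in two variables and $f(0)=0$, then
$$\mathscr{L}(f)\le1-\frac1{(d-1)^2+1}.$$
\end{corollary}

\begin{proof}
Complexification cannot decrease $\mathscr{L}(f)$, so we work over $\mathbb{C}$, in mini-regular coordinates. We have $m\le d\le(d-1)^2+1$. For $\gamma\in\Gamma(f)$, let $G$ be an irreducible polynomial factor of $f_x$ vanishing on $\gamma$. Since $f_y$ does not vanish identically on $\gamma$, it is coprime to $G$. By B\'ezout's theorem,
$$\ord f(\gamma(y),y)-1=\ord f_y(\gamma(y),y)\le\deg G\cdot\deg f_y\le(d-1)^2.$$
Now apply Theorem~\ref{Complex}.
\end{proof}

\end{document}
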